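\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\B}{\{0,1\}}
\newcommand{\KW}{\mathit{KW}}
\newcommand{\mKW}{\mathit{mKW}}
\newcommand{\Ls}{\mathsf{L}}
\newcommand{\CC}{\mathsf{CC}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pnc}{\mathbf{P}\not\subseteq\mathbf{NC}^1}
\newcommand{\Conn}{\textsc{Conn}}
\newcommand{\stc}{\textsc{stConn}}

\title{A Semi-Monotone KRW Theorem for Every Outer Function}
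\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The KRW conjecture asserts that formula complexity multiplies under composition, and it would imply $\pnc$. As a step toward it, de Rezende, Meir, Nordstr\"om, Pitassi and Robere introduced \emph{semi-monotone composition}, in which the outer function is non-monotone and the inner function is monotone. They proved a composition theorem when the outer function is replaced by the universal relation. They asked whether one holds for arbitrary outer functions, even just with $s$-$t$-connectivity as the inner function.

We answer this question. Our theorem holds for every outer function~$f$ and every inner function~$g$ whose hardness comes from lifting a search problem~$S$ on $\ell$ bits with the index gadget. If $f$ has $m$ inputs and the pointers of the gadget have $t$ bits, then
\[
\log\Ls(\KW_f\diamond\mKW_g)\ \ge\ \log\Ls(\KW_f)+\Q(S)\cdot\bigl(t-O(\sqrt t+\log m\ell)\bigr),
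\]
where $\Ls$ is protocol size and $\Q$ is deterministic query complexity. Both terms have the optimal leading constant. The proof is a shrinkage argument. A small protocol lets one player guess part of the other player's input, and under a random projection the guesses yield a very small protocol for the outer relation.
\end{abstract}

\section{Introduction}

No explicit function is known to require depth more than $(3-o(1))\log n$ \cite{H98,T14}. Karchmer, Raz and Wigderson \cite{KRW95} proposed to go further by means of composition. For $f:\B^m\to\B$ and $g:\B^n\to\B$, the function $f\diamond g$ receives an $m\times n$ matrix, evaluates $g$ on each row, and evaluates $f$ on the results. The \emph{KRW conjecture} says that the depth complexity of $f\diamond g$ is roughly the sum of those of $f$ and~$g$, or, in its version for size, that formula complexity is roughly multiplicative. Even rather weak forms of it imply $\pnc$. Some error term is necessary \cite{KK26}.

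\paragraph{Karchmer--Wigderson relations.}
In the relation $\KW_f$, Alice holds $a\in f^{-1}(1)$, Bob holds $b\in f^{-1}(0)$, and they look for an index $i$ with $a_i\ne b_i$. For monotone $f$, the relation $\mKW_f$ asks for $a_i>b_i$. Write $\CC(R)$ and $\Ls(R)$ for the least depth and the least number of leaves of a protocol for~$R$. For these two relations, the two measures equal the depth and size of optimal formulas and monotone formulas, respectively \cite{KW90}.

In $\KW_{f\diamond g}$ the players hold matrices with vectors of row values $a$ and~$b$. They can find a row with $a_i\ne b_i$ and then solve $\KW_g$ on it. Meir \cite{M23} identifies two obstacles to proving that this is optimal. First, the players need not answer on a row with $a_i\ne b_i$, since other rows may contain differences too. Second, even if they do, the two tasks might share their communication.

\paragraph{Previous work.}
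The \emph{universal relation} $U_m$ asks for a difference between any two distinct strings. Composition theorems are known for $U_m\diamond U_n$ \cite{EIRS01,HW93}, for $\KW_f\diamond U_n$ \cite{GMWW17,KM18}, and for $U_m\diamond\KW_g$ with a suitable or random~$g$ \cite{MS21,W23,CKMS26}. For an arbitrary outer function, the conjecture is known when $g$ is parity \cite{H98,DM18}, and more generally when an adversary bound is tight for~$g$ \cite{FMT21}. All such $g$ have formulas of about quadratic size.

Harder inner functions have been combined with outer functions only in settings where the first obstacle is absent. One is strong composition \cite{M23,CKM24}, which removes the obstacle by definition. Another is monotone composition, where it disappears by an observation of \cite{KRW95}. There, de Rezende et al.\ \cite{RMNPR20} proved the conjecture, up to a constant factor in the inner term, for inner functions whose hardness comes from a lifting theorem.

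\paragraph{Semi-monotone composition.}
To bring the first obstacle back while keeping these inner functions, \cite{RMNPR20} introduced the following problem.

\begin{definition}[\cite{RMNPR20}]
Let $f:\B^m\to\B$ and $g:\B^n\to\B$ be non-constant, with $g$ monotone. In $\KW_f\diamond\mKW_g$, Alice and Bob hold $m\times n$ matrices $P$ and~$P'$. The vectors $a,b$ of the $g$-values of their rows satisfy $f(a)=1$ and $f(b)=0$. A solution is an entry $(i,k)$ with $P_{i,k}\ne P'_{i,k}$ such that, if $a_i\ne b_i$, then $P_{i,k}=a_i$.
\end{definition}

Thus a row with $a_i\ne b_i$ poses an instance of $\mKW_g$, while in a row with $a_i=b_i$ any difference is accepted. The natural protocol gives
\begin{equation}\label{eq:upper}
\Ls(\KW_f\diamond\mKW_g)\le\Ls(\KW_f)\cdot\Ls(\mKW_g),
\end{equation}
and the \emph{semi-monotone KRW conjecture} says that this is nearly tight.

De Rezende et al.\ proved a lower bound for lifted inner functions when $\KW_f$ is replaced by~$U_m$. Their proof uses Razborov's rank measure, which cannot certify the hardness of a non-monotone relation $\KW_f$. Their first open question is whether the theorem extends to every outer function, and they single out $s$-$t$-connectivity as the first inner function to try.

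\subsection{Our results}

The \emph{index gadget} $\Ind_t$ receives a \emph{pointer} $u\in\B^t$ and a \emph{table} $v:\B^t\to\B$, and returns $v(u)$. For a search problem $S$ on $\ell$ bits, $S\diamond\Ind_t$ is the problem in which Alice holds $\ell$ pointers, Bob holds $\ell$ tables, and they solve $S$ on the $\ell$ values of the gadget. This is the lifting of Raz and McKenzie \cite{RM99}. Let $\Q(S)$ be the deterministic query complexity of~$S$.

\begin{theorem}[semi-monotone composition theorem]\label{thm:main}
Let $f:\B^m\to\B$ be any non-constant function, and let $g$ be a non-constant monotone function. Let $S$ be a search problem on $\ell$ bits such that $S\diamond\Ind_t$ reduces to $\mKW_g$. Then
\[
\log\Ls(\KW_f\diamond\mKW_g)\ \ge\ \log\Ls(\KW_f)+\Q(S)\cdot\bigl(t-36\sqrt t-7\log(m\ell)\bigr).
\]
\end{theorem}

The same bound follows for $\CC$, since $\CC\ge\log\Ls$. The lifted problem can be solved with $\Q(S)\cdot(t+1)$ bits, so the coefficient of $\Q(S)\cdot t$ cannot be improved. To our knowledge, this is the first composition theorem that faces both obstacles for an arbitrary outer function and for inner functions of super-logarithmic monotone depth.

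For connectivity we obtain the following. Here $\stc_n$ is directed $s$-$t$-connectivity on $n$ vertices, and $\Conn_{\ell,t}$ is its restriction to graphs with $\ell$ intermediate layers of width~$2^t$.

\begin{corollary}\label{cor:conn}
Let $f:\B^m\to\B$ be non-constant.
\begin{enumerate}
\item If $n$ is sufficiently large and $m\le n^{1/100}$, then
\[
\log\Ls(\KW_f\diamond\mKW_{\stc_n})=\log\Ls(\KW_f)+\Theta(\log^2 n).
\]
\item If $g=\Conn_{\ell,t}$, where $t\to\infty$ and $\log(m\ell)=o(t)$, then
\[
\Ls(\KW_f\diamond\mKW_g)=\Ls(\KW_f)\cdot\Ls(\mKW_g)^{1-o(1)}.
\]
\end{enumerate}
\end{corollary}

The proof also gives the bound of Theorem~\ref{thm:main} for monotone composition (Theorem~\ref{thm:monotone}). There the previous bound for lifted functions had an unspecified constant in front of $\Q(S)\cdot t$ \cite{RMNPR20}.

\paragraph{Scope.}
The theorem does not give a lower bound for non-monotone formulas. As in the monotone theorem of \cite{RMNPR20}, it is informative only when $t$ exceeds a constant multiple of $\log(m\ell)$, and the outer term is $\log\Ls(\KW_f)$ rather than the depth of~$f$.

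Our gadget differs from the low-discrepancy and equality gadgets of \cite{RMNPR20}, so the classes of inner functions are not formally comparable. However, all of their applications (connectivity, clique and generation) use a reduction that works with any gadget, so our theorem covers them. Some restriction on $g$ is to be expected, because a similar theorem for all monotone $g$ would imply $\pnc$ (Proposition~\ref{prop:barrier}).

\subsection{Our techniques}

\paragraph{Shrinkage.}
We draw at random a \emph{world}, consisting of pointers and tables for every row. A player whose $i$-th row value is $1$ sees the pointers of row~$i$, and a player whose row value is $0$ sees its tables. Rows with $a_i=b_i$ are then identical and contain no solution. Once the world is fixed, a protocol for the composition becomes a protocol for $\KW_f$.

We show that a subprotocol with slightly fewer than $2^{\Q(S)t}$ leaves shrinks, in expectation, to less than one leaf. Cutting the protocol into such pieces proves the theorem. This outline follows shrinkage arguments for formulas \cite{H98,T14,FMT21}, and our measure of progress is a variant of those in \cite{DM18,KM18,RMNPR20}.

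\paragraph{The difficulty.}
The shared rows make the two inputs dependent, and neither player knows which rows are shared. If Alice sends the sum of all her rows, Bob may learn her only unshared row, although no row is revealed marginally. One would like to fix $a$ and $b$, and then the shared rows. But Alice may have sent $a$ masked by the contents of a few rows, and then fixing $a$ reveals those rows completely. We therefore do not maintain any large set of hard inputs, and argue in two steps instead.

\paragraph{From protocols to guesses.}
We simulate the subprotocol on \emph{one} pair of inputs. Whenever Bob is about to commit to the value of a table at one of Alice's pointers, we change that table so that the value agrees with a query adversary for~$S$. Bob can commit to only a few positions, so each such pointer has a short description given his input and the transcript. The adversary is defeated only after $\Q(S)$ queries. It follows that one player can write down, from that player's input alone, a sparse list of guesses, one of which correctly names some of the other player's pointers.

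This step uses robust sunflowers \cite{R14}, which were brought to lifting by Lovett et al.\ \cite{LMMPZ22}, and the bottom-up removal of error sets of Garg et al.\ \cite{GGKS20}.

\paragraph{From guesses to protocols.}
In a fixed world, Bob knows which of his guesses are correct. He could announce the rows that they involve, and Alice would find among them one with $a_i\ne b_i$. However, he has exponentially many possible inputs, and some of them have many guesses that are correct by chance.

We let him announce a \emph{minimal} set of rows, where minimality is measured over all the inputs he might have had. Such a set can be analyzed through a canonical input that does not depend on the pointers in those rows, so it is very unlikely to be minimal. This use of minimality resembles the minimal fragments of Park and Pham \cite{PP24}.

\paragraph{Organization of this paper.}
Section~\ref{sec:prelim} contains preliminaries. Section~\ref{sec:main} derives Theorem~\ref{thm:main} from two lemmas, which are proved in Sections \ref{sec:predict} and~\ref{sec:guess}. Section~\ref{sec:apps} gives the applications, and Section~\ref{sec:open} lists open questions.

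\section{Preliminaries}\label{sec:prelim}

Logarithms are in base~$2$. Every finite set carries a fixed order, and the word ``first'' refers to it.

\subsection{Protocols}

Protocols are deterministic. For a protocol on $\cX\times\cY$ and a node $\pi$, let $\cX_\pi$ and $\cY_\pi$ be the sets of inputs that agree with the respective player's moves on the path to~$\pi$. Two protocols are \emph{equivalent} if they always give the same output. A message with several possible values can be sent bit by bit without changing the number of leaves.

For disjoint $A,B\subseteq\B^m$, let $\Ls(A\times B)$ be the least number of leaves of a protocol that, given $a\in A$ and $b\in B$, finds $i$ with $a_i\ne b_i$. It is $0$ if $A$ or $B$ is empty. This measure is subadditive when either side is split into two parts.

\begin{lemma}[\cite{KM18}, following \cite{T14}; stated in this form in \cite{RMNPR20}]\label{lem:cut}
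Let $\Pi$ be a protocol with $L$ leaves, and let $1\le s\le L$ be an integer. Some equivalent protocol has a set of at most $36L/s$ nodes that meets every root-to-leaf path, such that the subtree at each of these nodes has at most $s$ leaves.
\end{lemma}

We need to balance protocols with almost no loss in size. Such trade-offs for formulas are due to \cite{BCE95,BB94}, and we include a proof for protocols.

\begin{lemma}\label{lem:balance}
Let $r\ge1$ be an integer. Every protocol with $s$ leaves has an equivalent protocol with at most $s^{1+1/r}$ leaves and depth at most $3\cdot2^r\ln s$.
\end{lemma}

\begin{proof}
We use induction on $s$, the case $s=1$ being trivial. Let $\delta=2^{-r}$, and let $\sigma$ be a deepest node with more than $(1-\delta)s$ leaves below it. It is an internal node. Its children have $s_0,s_1\le(1-\delta)s$ leaves below them, and the remaining leaves number $s_2<\delta s$.

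If $\sigma$ is the root, we keep it and balance its two subtrees. Otherwise Alice says whether her input is in $\cX_\sigma$, and if so, Bob says whether his is in $\cY_\sigma$. After two positive answers, the bit of $\sigma$ is sent and we recurse on the appropriate child. After either negative answer the execution avoids~$\sigma$. We then recurse on the protocol with $s_2$ leaves in which the parent of $\sigma$ is replaced by the sibling of~$\sigma$.

Since $\delta^{1/r}=1/2$, the number of leaves is at most
\[
(s_0+s_1)s^{1/r}+2s_2(\delta s)^{1/r}=s^{1+1/r}.
\]
The depth is at most $3+3\cdot2^r\ln((1-\delta)s)\le3\cdot2^r\ln s$.
\end{proof}

\subsection{Search problems and reductions}

A search problem $S$ assigns to each $z\in\B^\ell$ a non-empty set $S(z)$ of solutions. For a partial assignment $\rho$, let $S|_\rho$ be its restriction. The \emph{adversary for $S$} keeps a partial assignment $\rho$, initially empty. It answers a query to a new variable with the bit that leaves $\Q(S|_\rho)$ as large as possible, preferring $0$ in case of a tie. Each answer lowers $\Q(S|_\rho)$ by at most~$1$, which gives the following.

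\begin{fact}\label{fact:adv}
After fewer than $\Q(S)$ queries to the adversary, for every output $o$ there is a string $z$ that agrees with all the answers and satisfies $o\notin S(z)$.
\end{fact}

We say that $S\diamond\Ind_t$ \emph{reduces} to $\mKW_g$ if there are three maps with the following property. The map $R_1$ sends $\ell$-tuples $u$ of pointers to $g^{-1}(1)$. The map $R_0$ sends $\ell$-tuples $v$ of tables to $g^{-1}(0)$. The map $R_{\rm out}$ sends coordinates of $g$ to outputs of~$S$. Whenever $R_1(u)_k>R_0(v)_k$, the output $R_{\rm out}(k)$ belongs to $S(v_1(u_1),\dots,v_\ell(u_\ell))$. Injectivity is not required.

\subsection{Janson's inequality}

\begin{fact}[{\cite[Theorem 2.14]{JLR00}}]\label{fact:janson}
Consider independent random bits and a finite family of events, each stating that all bits in some non-empty set equal~$1$. Let $\mu$ be the sum of their probabilities. Let $D$ be the sum of $\Pr[E\cap E']$ over all ordered pairs of events whose sets intersect, including the pairs with $E=E'$. The probability that none of the events occurs is at most $\exp(-\mu^2/2D)$.
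\end{fact}

\section{The semi-monotone composition theorem}\label{sec:main}

Fix $f,g,S,t$ as in Theorem~\ref{thm:main}, and write
\[
q=\Q(S),\qquad \Lambda=\B^t,\qquad K=2^t,\qquad M=m\ell,\qquad \lambda=128m^2\ell,\qquad \kappa=88tM^3.
\]

\subsection{Reduction to a promise problem}

A \emph{cell} is a pair $(i,j)\in[m]\times[\ell]$, and $i$ is its \emph{row}. A \emph{world} $\omega$ assigns to each cell $d$ a pointer $u_d\in\Lambda$ and a table $v_d:\Lambda\to\B$. Random worlds are always uniformly distributed.

For $a\in\B^m$, the \emph{view} $\omega[a]$ consists of the vector~$a$, the pointers of the rows with $a_i=1$, and the tables of the rows with $a_i=0$. We call $a$ the \emph{type} of the view, and we speak of its \emph{one rows} and \emph{zero rows}. Alice's inputs are the views with type in $f^{-1}(1)$, and Bob's inputs are those with type in $f^{-1}(0)$. Two views are \emph{consistent} if they are views of a common world.

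If two consistent views have types $a,b$ with $a_i\ne b_i$, then together they determine the string $z_i\in\B^\ell$ given by $z_{i,j}=v_{i,j}(u_{i,j})$.

\begin{definition}
A protocol on a rectangle $\cX\times\cY$ of views is \emph{correct} if, on every consistent pair in the rectangle, it outputs a pair $(i,o)$ with $a_i\ne b_i$ and $o\in S(z_i)$.
\end{definition}

\begin{proposition}\label{prop:reduce}
The rectangle of all inputs has a correct protocol with $\Ls(\KW_f\diamond\mKW_g)$ leaves.
\end{proposition}

\begin{proof}
Each player forms a matrix by applying $R_1$ to the pointers of each one row and $R_0$ to the tables of each zero row. They run an optimal protocol for $\KW_f\diamond\mKW_g$, and replace its output $(i,k)$ with $(i,R_{\rm out}(k))$.

On consistent views, the rows with $a_i=b_i$ are identical, so the output row has $a_i\ne b_i$. In either orientation, the definition of the composition says that the image under $R_1$ has a $1$ at coordinate $k$ and the image under $R_0$ has a $0$ there. Hence $R_{\rm out}(k)\in S(z_i)$.
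\end{proof}

\subsection{The shrinkage theorem}

For a rectangle $\cX\times\cY$ of views and a world $\omega$, put $A_\omega=\{a:\omega[a]\in\cX\}$ and $B_\omega=\{b:\omega[b]\in\cY\}$. Define
\[
\gamma(\cX\times\cY)=\E_\omega\,\Ls(A_\omega\times B_\omega).
\]
This measure is subadditive, and on the rectangle of all inputs it equals $\Ls(\KW_f)$. If the rectangle has a correct protocol with $s$ leaves, then $\Ls(A_\omega\times B_\omega)\le s$ for every~$\omega$.

\begin{theorem}[shrinkage theorem]\label{thm:shrink}
Suppose that $q\ge1$ and that $\cX\times\cY$ has a correct protocol with $s$ leaves, where
\[
\log s\le q\cdot(t-30\sqrt t-7\log M).
\]
Then $\gamma(\cX\times\cY)\le1/2$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Pi$ be the protocol of Proposition~\ref{prop:reduce}, and let $L$ be its number of leaves. Fixing any world shows that $L\ge\Ls(\KW_f)$. We may therefore assume that $q\ge1$ and $t>36\sqrt t+7\log M$.

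Let $s=\lfloor2^{q(t-30\sqrt t-7\log M)}\rfloor\ge1$. The rectangle of all inputs has measure $\Ls(\KW_f)\ge1$, so $L>s$ by Theorem~\ref{thm:shrink}. Apply Lemma~\ref{lem:cut}. The subtree at each of the resulting nodes is a correct protocol on the rectangle of that node, so each of these rectangles has measure at most $1/2$. Subadditivity gives $\Ls(\KW_f)\le18L/s$. Therefore
\[
\log L\ \ge\ \log\Ls(\KW_f)+q(t-30\sqrt t-7\log M)-\log36,
\]
and $\log36\le6q\sqrt t$.
\end{proof}

\subsection{Proof of the shrinkage theorem from two lemmas}

\begin{definition}
A \emph{guess} is a pair $G=(I,x)$, where $I$ is a non-empty set of cells and $x\in\Lambda^I$. Its size is $|G|=|I|$. A \emph{sparse list} for a view $Y$ is a set $\cL(Y)$ of guesses, all of whose cells lie in zero rows of~$Y$, such that
\[
\sum_{G\in\cL(Y)}(\lambda/K)^{|G|}\le\frac14.
\]
We say that $Y$ \emph{catches} a view $X$ if there is $(I,x)\in\cL(Y)$ such that all cells of $I$ lie in one rows of $X$, and $x$ agrees with the pointers of~$X$.

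A rectangle is \emph{predictable} if its views can be given sparse lists so that, in every consistent pair, one of the two views catches the other.
\end{definition}

\begin{lemma}[prediction lemma]\label{lem:predict}
Suppose that $q\ge1$ and that $\cX\times\cY$ has a correct protocol with $N$ nodes and depth at most~$h$. Put $\theta=4(h+1)M\kappa\lambda/K$, and assume that $\theta\le1/16$ and $N\theta^q\le1/16$. Then there is a predictable subrectangle $\cX^*\times\cY^*$ such that, with probability at least $1-\frac1{4N}$, a random world has no view in $(\cX\setminus\cX^*)\cup(\cY\setminus\cY^*)$.
\end{lemma}

\begin{lemma}\label{lem:guess}
Every predictable rectangle has measure $\gamma$ at most $1/4$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:shrink}]
Apply Lemma~\ref{lem:balance} with $r=\lceil\sqrt t\,\rceil$. Since $\log s\le qt\le tM$, we get a correct protocol with
\[
N\le2s\cdot2^{q\sqrt t}\qquad\text{and}\qquad h+1\le2^{r+2}tM.
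\]
Using $\lambda\le128M^2$, we have $\theta\le2^{r+18}t^2M^7/K$. As $\log t\le2\sqrt t$, this gives
\[
\log\theta\le24\sqrt t+7\log M-t.
\]
The hypothesis on $s$, together with $s\ge1$, now yields $\log\theta\le-6\sqrt t\le-4$ and
\[
\log N+q\log\theta\le1-5q\sqrt t\le-4.
\]
So Lemma~\ref{lem:predict} applies. Except with probability $\frac1{4N}$, the sets $A_\omega,B_\omega$ are the same for $\cX\times\cY$ and for $\cX^*\times\cY^*$. In the remaining worlds $\Ls(A_\omega\times B_\omega)\le N$. By Lemma~\ref{lem:guess},
\[
\gamma(\cX\times\cY)\le\gamma(\cX^*\times\cY^*)+\tfrac14\le\tfrac12.\qedhere
\]
\end{proof}

\section{Proof of the prediction lemma}\label{sec:predict}

Put $\Delta_0=8tM$ and $\Delta=11tM$, so that $\kappa=8\Delta M^2$. Since $\theta\ge1/K$ and $N\theta^q\le1$, we have $\log N\le qt\le tM$.

\subsection{Blocked patterns}

Let $C$ be a set of cells, and let $Z$ be a set of assignments of tables to~$C$. A \emph{pattern} is a triple $P=(I,x,z)$ with $I\subseteq C$, $x\in\Lambda^I$ and $z\in\B^I$. Its size is~$|I|$. An assignment $v$ \emph{satisfies} $P$ if $v_d(x_d)=z_d$ for all $d\in I$. A \emph{subpattern} is a restriction of $P$ to a subset of~$I$.

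Given $v$, form $v'$ by resampling the tables in $I$ uniformly, subject to satisfying~$P$. Let $p_Z(v,P)=\Pr[v'\in Z]$. We say that $P$ is \emph{blocked} at $v$, relative to~$Z$, if
\[
p_Z(v,P)<2^{-\Delta|I|}.
\]
It is \emph{minimal blocked} if, in addition, no proper subpattern is blocked. We will use three immediate properties.
\begin{itemize}
\item If $v\in Z$, then the empty pattern is not blocked at~$v$.
\item If $P$ is not blocked at $v$, then some element of $Z$ satisfies $P$ and agrees with $v$ outside~$I$.
\item A pattern that is not blocked remains so when $Z$ is enlarged.
\end{itemize}

\begin{lemma}\label{lem:blocked}
For every $Z$ there is a set of \emph{exceptional} assignments, of density at most $2^{(t+2)M-\Delta_0}$, with the following property. At every other assignment, for each $k\ge1$, there are at most $(2M\kappa)^k$ minimal blocked patterns of size~$k$.
\end{lemma}

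\begin{proof}
Consider a set $I\subseteq C$ and a pattern $P'$ on a proper subset $I'$ of~$I$. Let $\bar p(v,I,P')$ be the average of $p_Z(\cdot,P')$ when the tables of $v$ in $I\setminus I'$ are resampled uniformly. Call $v$ exceptional if
\[
p_Z(v,P')>2^{\Delta_0}\,\bar p(v,I,P')
\]
for some $(I,P')$. There are at most $(2K+2)^M\le2^{(t+2)M}$ choices of $(I,P')$, so the density bound follows from Markov's inequality.

Let $v$ be non-exceptional. Fix $I$ of size $k$ and $z\in\B^I$, and let $\cM$ be the set of all $x$ for which $(I,x,z)$ is minimal blocked at~$v$. It suffices to show that $|\cM|\le\kappa^k$. Suppose otherwise.

Choose $I'\subseteq I$ of maximum size, and $x'\in\Lambda^{I'}$, such that the set $\cM'$ of extensions of $x'$ in $\cM$ has more than $\kappa^{k-|I'|}$ elements. The empty set qualifies and $I$ itself does not, so $J=I\setminus I'$ has size $j\ge1$. By maximality, for every non-empty $T\subseteq J$, each element of $\Lambda^T$ has at most $\kappa^{-|T|}|\cM'|$ extensions in~$\cM'$.

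Let $P'=(I',x',z|_{I'})$, and form $v'$ by resampling the tables of $v$ in $I$ subject to~$P'$. Then $\bar p(v,I,P')=\Pr[v'\in Z]$. For $x\in\cM'$, let $E_x$ be the event that $v'_d(x_d)=z_d$ for all $d\in J$. Fact~\ref{fact:janson} applies to these events, the independent bits being the indicators of $v'_d(y)=z_d$ for $d\in J$ and $y\in\Lambda$. We have $\mu=|\cM'|2^{-j}$ and
\[
D\le\sum_{\emptyset\ne T\subseteq J}|\cM'|^2\kappa^{-|T|}\,2^{-2j+|T|}
=\mu^2\bigl((1+2/\kappa)^j-1\bigr)\le\frac{4j\mu^2}{\kappa}.
\]
Thus no $E_x$ occurs with probability at most $e^{-\kappa/8M}\le2^{-\Delta M}$. Conditioned on $E_x$, the probability that $v'\in Z$ is $p_Z(v,(I,x,z))<2^{-\Delta k}$. Since $v$ is not exceptional and $\Delta\ge\Delta_0+tM+2$, we obtain
\[
p_Z(v,P')\le2^{\Delta_0}\bigl(2^{-\Delta M}+K^k2^{-\Delta k}\bigr)\le\tfrac12\cdot2^{-\Delta(k-1)}<2^{-\Delta|I'|}.
\]
So $P'$ is blocked. But $P'$ is a proper subpattern of $(I,x,z)$ for each $x\in\cM'$, which contradicts minimality.
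\end{proof}

We apply these notions to views as follows. Let $Y$ be a view and let $\mathcal Z$ be a set of views. Take $C$ to be the cells in the zero rows of~$Y$. Take $Z$ to be the table assignments that, together with the type and pointers of~$Y$, form a view in~$\mathcal Z$. This defines when a pattern is blocked at $Y$ relative to~$\mathcal Z$, and when $Y$ is exceptional for~$\mathcal Z$.

\subsection{Cleaning the protocol}

For each node $\pi$ we define sets $\cY^*_\pi\subseteq\cY^\circ_\pi\subseteq\cY_\pi$, from the leaves upward. At a leaf, $\cY^\circ_\pi=\cY_\pi$. At a node with children $\pi_0,\pi_1$, let
\[
\cY^\circ_\pi=
\begin{cases}
\cY^*_{\pi_0}\cup\cY^*_{\pi_1}&\text{if Bob speaks at }\pi,\\
\cY^*_{\pi_0}\cap\cY^*_{\pi_1}&\text{if Alice speaks at }\pi.
\end{cases}
\]
In all cases, $\cY^*_\pi$ consists of the views in $\cY^\circ_\pi$ that are not exceptional for $\cY^\circ_\pi$. Define $\cX^\circ_\pi$ and $\cX^*_\pi$ symmetrically. Let $\cX^*,\cY^*$ be the starred sets at the root.

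By induction, every view in $\cY\setminus\cY^*$ is exceptional for some $\cY^\circ_\pi$, and likewise for Alice. For a fixed type and fixed pointers, the tables of a random world are uniform. A union bound over the $2^m$ types and the $N$ nodes shows that a random world has a view in $(\cX\setminus\cX^*)\cup(\cY\setminus\cY^*)$ with probability at most
\[
2^m\cdot N\cdot2^{(t+2)M-\Delta_0}\le\frac1{4N}.
\]
The inequality holds because $m+2\log N+(t+2)M+2\le8tM$. It remains to show that $\cX^*\times\cY^*$ is predictable.

\subsection{The walk}\label{sec:walk}

Fix a consistent pair $(X_0,Y_0)\in\cX^*\times\cY^*$, of types $a$ and~$b$. We describe a procedure that outputs a guess on behalf of one player. The guess will name pointers of the other player correctly.

A cell \emph{belongs to Bob} if its row has $(a_i,b_i)=(1,0)$, and it \emph{belongs to Alice} if $(a_i,b_i)=(0,1)$. So the owner of a cell $d$ holds its table, and the other player holds its pointer~$u_d$. The procedure changes the tables of owned cells and nothing else. In particular, the pair always remains consistent.

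Each row has its own copy of the adversary for~$S$. To \emph{query} the cell $d=(i,j)$ means to ask the $i$-th adversary for variable~$j$, and we denote the answer by~$z_d$. A pattern $(I,x,z)$ is \emph{live} for a player if $I$ consists of unqueried cells of that player and $x=u|_I$. Its values $z$ are arbitrary. Subpatterns of live patterns are live.

\paragraph{At the root.}
Suppose that a live pattern of Bob is blocked at $Y_0$ relative to $\cY^\circ_{\rm root}$. Then we take a minimal blocked one, $(I,x,z)$, and output $(I,x)$ for Bob. We do the same for Alice. We call these \emph{initial guesses}.

Otherwise we walk down the tree, starting from $(X,Y)=(X_0,Y_0)$. On arrival at each node $\pi$, the following will hold.
\begin{enumerate}
\item[(W1)] $X\in\cX^*_\pi$ and $Y\in\cY^*_\pi$.
\item[(W2)] Each player has fewer than $q$ queried cells, and $v_d(u_d)=z_d$ for every queried cell~$d$.
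\item[(W3)] No live pattern of Bob is blocked at $Y$ relative to $\cY^\circ_\pi$. No live pattern of Alice is blocked at $X$ relative to $\cX^\circ_\pi$.
\end{enumerate}

\paragraph{At an internal node.}
Suppose that Bob speaks at~$\pi$; the other case is symmetric. Start with $I=\emptyset$ and proceed as follows.
\begin{enumerate}
\item Let $Y^I$ be the first view in $\cY^\circ_\pi$ that differs from $Y$ only in the tables of $I$ and satisfies the pattern $(I,u|_I,z|_I)$, where $z$ denotes the adversaries' answers. It exists by (W3), since this pattern was live on arrival at~$\pi$. Let $\pi'$ be the child of $\pi$ with $Y^I\in\cY^*_{\pi'}$.
\item If no live pattern of Bob is blocked at $Y^I$ relative to $\cY^\circ_{\pi'}$, replace $Y$ by $Y^I$ and move to~$\pi'$.
\item Otherwise, choose such a pattern that is minimal blocked. It is non-empty because $Y^I\in\cY^\circ_{\pi'}$. Query its cells in order and add them to~$I$. If Bob now has at least $q$ queried cells, stop and output for Bob the guess formed by all his queried cells and their pointers. If not, return to Step~1.
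\end{enumerate}
Note that Step~1 always modifies the view $Y$ with which we arrived at~$\pi$.

When we move to $\pi'$, the invariants hold for Bob by construction. They hold for Alice because her view and her queried cells have not changed, and $\cX^\circ_\pi\subseteq\cX^*_{\pi'}\subseteq\cX^\circ_{\pi'}$.

\begin{claim}\label{clm:leaf}
The walk never arrives at a leaf. Hence it stops and outputs a guess.
\end{claim}

\begin{proof}
Suppose that it arrives at a leaf $\pi$ with output $(i,o)$. The current pair is consistent and reaches this leaf, so $a_i\ne b_i$. Say that the cells of row $i$ belong to Bob.

Fewer than $q$ of these cells have been queried. By Fact~\ref{fact:adv}, some $z\in\B^\ell$ agrees with the answers in this row and has $o\notin S(z)$. Consider the pattern that prescribes the values of $z$ at Alice's pointers in the unqueried cells of row~$i$. It is live, so by (W3) it is not blocked.

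We can therefore change Bob's tables in these cells and obtain a view $Y'\in\cY_\pi$ that satisfies the pattern. The pair $(X,Y')$ is consistent and reaches~$\pi$. By (W2), its gadget values in row $i$ form the string~$z$. This contradicts the correctness of the protocol.
\end{proof}

\subsection{Counting the guesses}

For $Y_0\in\cY^*$, let $\cL(Y_0)$ be the set of guesses that the procedure outputs for Bob, as $X_0$ ranges over the views in $\cX^*$ consistent with~$Y_0$. Define Alice's lists in the same way. A guess output for Bob consists of cells that belong to him, together with Alice's actual pointers. So in every consistent pair one view catches the other, and it remains to check sparsity.

The view $Y_0$ is not exceptional at the root. By Lemma~\ref{lem:blocked}, it has at most $(2M\kappa)^k$ initial guesses of size~$k$.

Every other guess has some size $k\ge q$. Describe the walk that produced it by the node at which it stopped, followed by three items for each of Bob's executions of Step~3:
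\begin{itemize}
\item the size $j$ of the chosen pattern;
\item the depth of the current node;
\item the position of the chosen pattern among all minimal blocked patterns of size $j$ at $Y^I$ relative to $\cY^\circ_{\pi'}$.
\end{itemize}

This description and $Y_0$ determine the guess, without any knowledge of~$X_0$. Indeed, the last node determines the path, and Bob's view does not change at Alice's nodes. At Bob's nodes we can replay the steps in order. The patterns chosen so far supply the queried cells and their pointers. The answers can be recomputed, because only Bob queries cells in his rows. These data determine $Y^I$ and~$\pi'$, and then the recorded position determines the next pattern.

The view $Y^I$ lies in $\cY^*_{\pi'}$, so by Lemma~\ref{lem:blocked} the position takes at most $(2M\kappa)^j$ values. The sizes form a composition of~$k$, for which there are at most $2^k$ choices. Hence there are at most $N\bigl(4(h+1)M\kappa\bigr)^k$ such guesses of size~$k$. Altogether,
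\[
\sum_{G\in\cL(Y_0)}(\lambda/K)^{|G|}\ \le\ \sum_{k\ge1}\theta^k+N\sum_{k\ge q}\theta^k\ \le\ 2\theta+2N\theta^q\ \le\ \frac14.
\]
The same bound holds for Alice. This proves Lemma~\ref{lem:predict}.\qed

\section{From guesses to protocols}\label{sec:guess}

In this section we prove Lemma~\ref{lem:guess}. Fix a predictable rectangle $\cX\times\cY$ and its lists. For each world $\omega=(u,v)$ we construct a protocol on $A_\omega\times B_\omega$, and then we bound its expected number of leaves.

\subsection{Scores and critical sets}

Let $Y$ be a view of $\omega$ in the rectangle, and let $F$ be a set of its zero rows. We think of the pointers in the rows of $F$ as hidden. Define the \emph{score}
\[
\sigma(Y,F)=\sum_{(I,x)\in\cL(Y)}\ \prod_{d\in I}\Bigl(\frac\lambda K+\mathbf 1\bigl[\text{the row of $d$ is not in $F$, and }u_d=x_d\bigr]\Bigr).
\]
It can only increase when a row is removed from~$F$. It has three further properties.
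\begin{enumerate}
\item[(S1)] If $F$ consists of all zero rows of $Y$, then $\sigma(Y,F)\le1/4$.
\item[(S2)] If some guess in $\cL(Y)$ agrees with $u$ and avoids the rows of $F$, then $\sigma(Y,F)\ge1$.
\item[(S3)] If $i\in F$ and only the pointers of row $i$ are chosen at random, then
\[
\E\,\sigma(Y,F\setminus\{i\})\le(1+1/\lambda)^\ell\,\sigma(Y,F)\le(1+2\ell/\lambda)\,\sigma(Y,F).
\]
\end{enumerate}
For (S3), note that $Y$ and its list do not depend on these pointers. Each of the at most $\ell$ affected factors in a product changes from $\lambda/K$ to an independent variable with mean $(\lambda+1)/K$.

Let $\beta(F)$ be the minimum of $\sigma(\omega[b],F)$ over all $b\in B_\omega$ that vanish on~$F$, and let it be $\infty$ if there is no such~$b$. Define $\alpha(F)$ in the same way from~$A_\omega$. Neither quantity depends on the pointers in the rows of~$F$.

\begin{definition}
Let $F,H\subseteq[m]$ be disjoint, with $H\ne\emptyset$. We say that $H$ is \emph{critical for Bob after $F$} if $\beta(F\cup H)\le1/2$ and
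\[
\beta\bigl(F\cup(H\setminus\{i\})\bigr)\ \ge\ \beta(F\cup H)+\frac1{4m}\qquad\text{for every }i\in H.
\]
Criticality for Alice is defined using~$\alpha$. We say that $H$ is \emph{critical after $F$} if it is critical for at least one player.
\end{definition}

\begin{claim}\label{clm:critical}
Fix $F$ and $H$, and let $p=\frac1{32m}$. The event that $H$ is critical after $F$ does not depend on the pointers in the rows of~$F$. Conditioned on all the tables and on the pointers outside the rows of~$H$, its probability is at most $2p^{|H|}$.
\end{claim}

\begin{proof}
The first statement holds because every set that appears in the definition contains~$F$.

For the second, consider Bob. The conditioning determines $\beta(F\cup H)$, and we may assume that this value is at most $1/2$. It also determines the first view $Y$ that attains the minimum, since the competing views and their scores do not depend on the pointers in the rows of~$H$.

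The view $Y$ also competes in the minimum that defines $\beta(F\cup(H\setminus\{i\}))$. So if $H$ is critical for Bob, then for every $i\in H$,
\[
\sigma\bigl(Y,F\cup(H\setminus\{i\})\bigr)-\sigma(Y,F\cup H)\ \ge\ \frac1{4m}.
\]
Under the conditioning, the left-hand side depends only on the pointers of row~$i$. Hence these $|H|$ events are independent.

The left-hand side is non-negative, and by (S3) its expectation is at most $\ell/\lambda$. By Markov's inequality, each event has probability at most $4m\ell/\lambda=p$. So $H$ is critical for Bob with probability at most $p^{|H|}$, and the same holds for Alice.
\end{proof}

\subsection{The protocol}

Fix~$\omega$. The players hold $a\in A_\omega$ and $b\in B_\omega$. They maintain a set $F$ of rows on which both $a$ and $b$ vanish, starting with $F=\emptyset$.

We first observe that $\alpha(F)\ge1$ or $\beta(F)\ge1$. The two views that attain these minima are consistent, so one of them catches the other. The catching guess lies in one rows of the caught view, so it avoids~$F$. Property (S2) now applies.

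Both players know $\omega$ and $F$, so they know which case holds. Suppose that $\beta(F)\ge1$; otherwise exchange their roles. Bob considers all sets $H\subseteq[m]\setminus F$ on which his vector $b$ vanishes, and he chooses the first one that minimizes
\[
\beta(F\cup H)+\frac{|H|}{4m}.
\]
Taking all his zero rows outside $F$ shows, by (S1), that the minimum is at most $\frac14+\frac14$. Hence $H\ne\emptyset$ and $\beta(F\cup H)\le1/2$. Comparing $H$ with each $H\setminus\{i\}$ shows that $H$ is critical for Bob after~$F$.

Bob sends~$H$. If $a_i=1$ for some $i\in H$, then Alice sends the first such $i$, and this is the output. It is valid because $b_i=0$. Otherwise she says that there is none, they replace $F$ by $F\cup H$, and they repeat. The set $F$ grows in each round, so the protocol ends.

\subsection{The expected size}

Delete the branches that no input reaches. A leaf is then determined by a sequence $H_1,\dots,H_r$ of disjoint non-empty sets and an element of~$H_r$. Moreover, for every $j$, the event $E_j$ that $H_j$ is critical after $H_1\cup\dots\cup H_{j-1}$ occurs.

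Fix such a sequence of sets. By Claim~\ref{clm:critical}, the events $E_2,\dots,E_r$ do not depend on the pointers in the rows of~$H_1$. Averaging over these pointers first therefore gives
\[
\Pr[E_1\cap\dots\cap E_r]\le2p^{|H_1|}\cdot\Pr[E_2\cap\dots\cap E_r].
\]
Continuing in this way, the probability is at most $\prod_j2p^{|H_j|}$. Finally,
\[
\sum_{\emptyset\ne H\subseteq[m]}2|H|\,p^{|H|}=2mp(1+p)^{m-1}\le4mp=\frac18.
\]
The expected number of leaves is thus at most $\sum_{r\ge1}8^{-r}=1/7$. This proves Lemma~\ref{lem:guess}.\qed

\section{Composition theorems for classical functions}\label{sec:apps}

\subsection{Connectivity}

The input of $\Conn_{\ell,t}$ is a directed graph with layers $0,\dots,\ell+1$ and edges only from each layer to the next. Layer $0$ contains only the source, layer $\ell+1$ contains only the sink, and the other layers are copies of~$\Lambda$. The function says whether the source reaches the sink.

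\begin{proof}[Proof of Corollary~\ref{cor:conn}]
Let $S$ be the following problem: given $z\in\B^\ell$, set $z_0=1$ and $z_{\ell+1}=0$, and find $j$ with $z_j=1$ and $z_{j+1}=0$. The $\ell+1$ inputs $1^j0^{\ell-j}$ have unique and distinct solutions. Hence $\Q(S)\ge\lceil\log(\ell+1)\rceil$.

We use the standard reduction. Let $R_1(u)$ be the path through the vertices $u_1,\dots,u_\ell$. To define $R_0(v)$, color the source $1$, the sink $0$, and vertex $x$ of layer $j$ with $v_j(x)$. Then include all edges except those that go from color $1$ to color~$0$. If an edge of $R_1(u)$ from layer $j$ to layer $j+1$ is missing from $R_0(v)$, then $j$ solves~$S$. So $S\diamond\Ind_t$ reduces to $\mKW_{\Conn_{\ell,t}}$.

On the other hand, $\mKW_{\Conn_{\ell,t}}$ can be solved by binary search along a source-to-sink path in Alice's graph. In each step she names a vertex, and Bob says whether it is reachable in his graph. This costs at most $(t+1)\lceil\log(\ell+1)\rceil$ bits. Theorem~\ref{thm:main} and \eqref{eq:upper} now give the second item.

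For the first item, take $\ell=\lfloor n^{1/100}\rfloor$ and $t=\lfloor0.98\log n\rfloor$. For large $n$ we have $\ell2^t+2\le n$, so after adding isolated vertices the same maps reduce $S\diamond\Ind_t$ to $\mKW_{\stc_n}$. Also $\Q(S)\ge\frac1{100}\log n$ and
\[
t-36\sqrt t-7\log(m\ell)\ge0.8\log n.
\]
This gives the lower bound. The upper bound follows from \eqref{eq:upper} and the same binary search.
\end{proof}

The content of the corollary is that it holds under an arbitrary outer function. For connectivity on its own, strong monotone lower bounds have long been known \cite{KW90,P17}.

\subsection{Clique and generation}

Let $\phi$ be an unsatisfiable CNF formula on $\ell$ variables, and let $S_\phi$ be the problem of finding a violated clause. For every gadget in which Alice's input ranges over~$\Lambda$, the lifted version of $S_\phi$ reduces to the monotone KW relation of a constraint satisfaction function over the alphabet~$\Lambda$ \cite{RM99,GP18}. In particular, this holds for $\Ind_t$. Section~6 of \cite{RMNPR20} records this reduction and the following two instances.
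\begin{itemize}
\item For the bitwise pigeonhole formula, $\ell=2^d(d-1)$ and $\Q(S_\phi)=\Omega(2^d/d)$. The constraint satisfaction function is a monotone projection of the $2^d$-clique function on $2^{d+(d-1)t}$ vertices.
\item For the pebbling formula of the pyramid of height $h$, $\ell=h(h+1)/2$ and $\Q(S_\phi)=\Omega(h)$. The constraint satisfaction function is a monotone projection of the generation function on $\ell2^t+2$ points.
\end{itemize}
Take $t=\lceil c\log(m\ell)\rceil$ for a large constant~$c$. For every non-constant $f$, Theorem~\ref{thm:main} gives the lower bounds $\log\Ls(\KW_f)+\Omega(2^d)$ for clique and $\log\Ls(\KW_f)+\Omega(h\log(mh))$ for generation. These are the semi-monotone counterparts of the monotone bounds in \cite{RMNPR20}. Like those bounds, they are not claimed to be tight for these two functions.

\subsection{Monotone composition}

\begin{theorem}\label{thm:monotone}
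In the setting of Theorem~\ref{thm:main}, suppose that $f$ is monotone. Then
\[
\log\Ls(\mKW_{f\diamond g})\ \ge\ \log\Ls(\mKW_f)+\Q(S)\cdot\bigl(t-36\sqrt t-7\log(m\ell)\bigr).
\]
\end{theorem}

\begin{proof}
In Proposition~\ref{prop:reduce}, let Alice encode her zero rows as all-zeros strings, and let Bob encode his one rows as all-ones strings, following \cite{KRW95}. The resulting correct protocol always outputs a row with $a_i>b_i$. Define $\gamma$ using protocols that must find such a row.

In Section~\ref{sec:walk}, let no cell belong to Alice. Claim~\ref{clm:leaf} remains valid, since the output row belongs to Bob. So it is always Bob's view that catches Alice's. In Section~\ref{sec:guess} we then have $\beta(F)\ge1$ in every round. Hence Bob always sends the set~$H$, and the output satisfies $a_i>b_i$. The rest of the proof is unchanged.
\end{proof}

\section{Open questions}\label{sec:open}

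Can the requirement that $t$ exceed a multiple of $\log m$ be removed? We use it in two places. The tables must be long enough to allow a union bound over all types, and a guess must be unlikely to succeed by chance in any of the $m$ rows. Removing it would allow outer functions with many more inputs than the inner function. It also appears necessary for a meaningful theorem in which the inner function is matching.

Does Theorem~\ref{thm:main} hold for the inner product gadget? Our walk changes a few tables while keeping a player's type and all the rest of the view fixed. This relies on the tables being much longer than the type.

Finally, one may ask for a theorem that covers every monotone inner function. The following observation shows that this is at least as hard as the original conjecture.

\begin{proposition}\label{prop:barrier}
For every non-constant $g:\B^n\to\B$ there is a monotone function $\hat g$ on $2n$ bits such that $\Ls(\mKW_{\hat g})\ge\Ls(\KW_g)$ and, for every non-constant~$f$,
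\[
\Ls(\KW_f\diamond\mKW_{\hat g})\le O(n)\cdot\Ls(\KW_{f\diamond g}).
\]
\end{proposition}

\begin{proof}
View an input as $n$ pairs $(x_j,x'_j)$. Call it \emph{high} if some pair is $11$. Call it \emph{low} if it is not high and some pair is $00$. Otherwise call it \emph{regular}. Let $\hat g$ equal $1$ on high inputs, $0$ on low inputs, and $g(x)$ on regular inputs. This function is monotone, and the map $x\mapsto(x,\neg x)$ reduces $\KW_g$ to $\mKW_{\hat g}$.

For the upper bound, the players replace each regular row by~$x$. They replace high rows by a fixed element of $g^{-1}(1)$, and low rows by a fixed element of $g^{-1}(0)$. They solve $\KW_{f\diamond g}$ and obtain an entry $(i,j)$. Then they exchange $a_i$, $b_i$ and the kinds of their $i$-th rows.

If both rows are regular, the two bits of the $j$-th pair differ in opposite directions, and one of them is a solution. Otherwise the kinds are different. Order them as low, regular, high, and suppose that Alice's is the higher one, so that $a_i\ge b_i$. Either Alice names a pair $11$ of hers, or Bob names a pair $00$ of his. With one more bit they find a coordinate where she has $1$ and he has~$0$. The opposite case is symmetric.
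\end{proof}

Consequently, a lower bound of $\log\Ls(\KW_f)+\Omega(\log\Ls(\mKW_g))-O(\log mn)$ for all $f$ and all monotone $g$ would give the analogous bound for standard composition. By the iteration argument of \cite{KRW95}, it would imply $\pnc$. It would be interesting to find the widest class of inner functions for which the semi-monotone conjecture can be proved short of this.

\begin{thebibliography}{LMMPZ22}
\small
\bibitem[BB94]{BB94} M.~L. Bonet and S.~R. Buss. Size-depth tradeoffs for Boolean formulae. \emph{Inform. Process. Lett.} 49(3), 1994.
\bibitem[BCE95]{BCE95} N.~H. Bshouty, R. Cleve, and W. Eberly. Size-depth tradeoffs for algebraic formulas. \emph{SIAM J. Comput.} 24(4), 1995.
\bibitem[CKM24]{CKM24} N. Chukhin, A.~S. Kulikov, and I. Mihajlin. Toward better depth lower bounds: strong composition of XOR and a random function. arXiv:2410.10189.
\bibitem[CKMS26]{CKMS26} N. Chukhin, A.~S. Kulikov, I. Mihajlin, and A.~V. Smal. Solving one of many instances is almost as hard as solving one. arXiv:2611.36230.
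\bibitem[DM18]{DM18} I. Dinur and O. Meir. Toward the KRW composition conjecture: cubic formula lower bounds via communication complexity. \emph{Comput. Complexity} 27(3), 2018.
\bibitem[EIRS01]{EIRS01} J. Edmonds, R. Impagliazzo, S. Rudich, and J. Sgall. Communication complexity towards lower bounds on circuit depth. \emph{Comput. Complexity} 10(3), 2001.
\bibitem[FMT21]{FMT21} Y. Filmus, O. Meir, and A. Tal. Shrinkage under random projections, and cubic formula lower bounds for $\mathbf{AC}^0$. \emph{ITCS}, 2021.
\bibitem[GGKS20]{GGKS20} A. Garg, M. G\"o\"os, P. Kamath, and D. Sokolov. Monotone circuit lower bounds from resolution. \emph{Theory of Computing} 16, 2020.
\bibitem[GMWW17]{GMWW17} D. Gavinsky, O. Meir, O. Weinstein, and A. Wigderson. Toward better formula lower bounds: the composition of a function and a universal relation. \emph{SIAM J. Comput.} 46(1), 2017.
\bibitem[GP18]{GP18} M. G\"o\"os and T. Pitassi. Communication lower bounds via critical block sensitivity. \emph{SIAM J. Comput.} 47(5), 2018.
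\bibitem[H98]{H98} J. H{\aa}stad. The shrinkage exponent of De Morgan formulas is 2. \emph{SIAM J. Comput.} 27(1), 1998.
\bibitem[HW93]{HW93} J. H{\aa}stad and A. Wigderson. Composition of the universal relation. In \emph{Advances in Computational Complexity Theory}, AMS, 1993.
\bibitem[J{\L}R00]{JLR00} S. Janson, T. {\L}uczak, and A. Ruci\'nski. \emph{Random Graphs}. Wiley, 2000.
\bibitem[KK26]{KK26} A. Karchmer and M. Karchmer. A counterexample to a strong form of the KRW conjecture. arXiv:2612.41222.
\bibitem[KM18]{KM18} S. Koroth and O. Meir. Improved composition theorems for functions and relations. \emph{RANDOM}, 2018.
\bibitem[KRW95]{KRW95} M. Karchmer, R. Raz, and A. Wigderson. Super-logarithmic depth lower bounds via the direct sum in communication complexity. \emph{Comput. Complexity} 5(3/4), 1995.
\bibitem[KW90]{KW90} M. Karchmer and A. Wigderson. Monotone circuits for connectivity require super-logarithmic depth. \emph{SIAM J. Discrete Math.} 3(2), 1990.
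\bibitem[LMMPZ22]{LMMPZ22} S. Lovett, R. Meka, I. Mertz, T. Pitassi, and J. Zhang. Lifting with sunflowers. \emph{ITCS}, 2022.
\bibitem[M23]{M23} O. Meir. Toward better depth lower bounds: a KRW-like theorem for strong composition. \emph{FOCS}, 2023. arXiv:2306.00615.
\bibitem[MS21]{MS21} I. Mihajlin and A. Smal. Toward better depth lower bounds: the XOR-KRW conjecture. \emph{CCC}, 2021.
\bibitem[P17]{P17} A. Potechin. Bounds on monotone switching networks for directed connectivity. \emph{J. ACM} 64(4), 2017.
\bibitem[PP24]{PP24} J. Park and H.~T. Pham. A proof of the Kahn--Kalai conjecture. \emph{J. Amer. Math. Soc.} 37, 2024.
\bibitem[R14]{R14} B. Rossman. The monotone complexity of $k$-clique on random graphs. \emph{SIAM J. Comput.} 43(1), 2014.
\bibitem[RM99]{RM99} R. Raz and P. McKenzie. Separation of the monotone NC hierarchy. \emph{Combinatorica} 19(3), 1999.
\bibitem[RMNPR20]{RMNPR20} S.~F. de Rezende, O. Meir, J. Nordstr\"om, T. Pitassi, and R. Robere. KRW composition theorems via lifting. \emph{FOCS}, 2020. arXiv:2007.02740.
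\bibitem[T14]{T14} A. Tal. Shrinkage of De Morgan formulae by spectral techniques. \emph{FOCS}, 2014.
\bibitem[W23]{W23} H. Wu. An improved composition theorem of a universal relation and most functions via effective restriction. Preprint, 2023.
\end{thebibliography}

\end{document}
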